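\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{H^1_\alpha}
\newcommand{\Sa}{\Sigma_\alpha}
\newcommand{\Da}{D_\alpha}
\newcommand{\Pa}{P_\alpha}
\newcommand{\re}{\operatorname{Re}}

\title{A Short Proof of Scattering for the Defocusing Two-Dimensional
Aharonov--Bohm NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger equation in the plane with an Aharonov--Bohm
potential of noninteger flux, the defocusing nonlinearity $|u|^pu$, and data
in the weighted energy space $\Sa$. Fanelli, Georgiev, Lucente and Visciglia
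have shown that solutions are global, scatter in $\Sa$ if $p\geq2$, and scatter
in the magnetic energy space if $1<p<2$. We give a short proof of these
results. The dispersive estimate implies an $L^p_tL^\infty_x$ bound for the
linear flow whose constant is small both on short intervals and on distant
half-lines. A single contraction then gives existence and weighted scattering,
with no approximate equation and no compactness argument. The same proof
extends scattering in $\Sa$ to every $p\geq\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

An infinitely thin solenoid produces no magnetic field away from its axis, and
yet it changes the motion of a quantum particle \cite{AB}. In the plane
orthogonal to the axis, a solenoid of flux $2\pi\alpha$ is described by
\begin{equation*}
 A_\alpha(x)=\alpha\frac{(-x_2,x_1)}{|x|^2},\qquad
 \Da=-i\nabla+A_\alpha,\qquad x\in\Omega:=\R^2\setminus\{0\}.
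\end{equation*}
We always assume that $\alpha\in\R\setminus\mathbb Z$. Let $\Ha$ be the
completion of $C_c^\infty(\Omega)$ for the first of the norms
\begin{equation*}
 \|f\|_{\Ha}^2=\|f\|_2^2+\|\Da f\|_2^2,\qquad
 \|f\|_{\Sa}^2=\|f\|_{\Ha}^2+\|xf\|_2^2,
\end{equation*}
and let $\Sa=\{f\in\Ha:xf\in L^2\}$. We write $\Pa$ for the Friedrichs
realization of $\Da^2$, whose form domain is $\Ha$, and we set
\begin{equation*}
 U(t)=e^{-it\Pa},\qquad N(z)=|z|^pz,\qquad p>1.
\end{equation*}
The subject of this note is the long-time behavior of the Cauchy problem
\begin{equation}\label{eq:NLS}
 i\partial_tu=\Pa u+N(u),\qquad u(0)=u_0\in\Sa.
\end{equation}
By a solution of the equation on an interval $I$ we mean a function
$u\in C(I;\Sa)$ such that
\begin{equation}\label{eq:Duhamel}
 u(t)=U(t-t_0)u(t_0)-i\int_{t_0}^tU(t-s)N(u(s))\,ds
 \quad\text{in }L^2,\qquad t,t_0\in I.
\end{equation}

\begin{definition}
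Let $X$ be one of the spaces $L^2$, $\Ha$, $\Sa$. A global solution $u$
scatters in $X$ if there are $u_+,u_-\in X$, necessarily unique, such that
\begin{equation*}
 \lim_{t\to\pm\infty}\|e^{it\Pa}u(t)-u_\pm\|_X=0.
\end{equation*}
\end{definition}

Without a magnetic field, the theory in
$\Sigma=\{f\in H^1(\R^2):xf\in L^2\}$ rests on the pseudoconformal law of
Ginibre and Velo \cite{GV}. Every solution scatters in $\Sigma$ when
$p>\sqrt2$, by a theorem of Tsutsumi \cite{T}; see also Cazenave and Weissler
\cite{CW}. The Strauss exponent $p=\sqrt2$ was reached by Nakanishi and Ozawa
\cite{NO}. Bellazzini, Forcella, Georgiev and Ozawa \cite{BFGO} have just gone
below it, by an amount that depends on the size of the datum. In the whole
range $1<p<2$, scattering in $L^2$ is due to Tsutsumi and Yajima \cite{TY},
and scattering in $H^1$ to Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV}.

For noninteger flux, the linear dispersive estimate was proved by Fanelli,
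Felli, Fontelos and Primo \cite{FFFP}. Radial solutions and inhomogeneous
nonlinearities are studied in \cite{GX} and \cite{MS}, respectively, and
D'Ancona and Ozawa \cite{DO} construct modified wave operators for $p=1$.
Scattering for \eqref{eq:NLS} with arbitrary data in $\Sa$ was established by
Fanelli, Georgiev, Lucente and Visciglia \cite{FGLV}. Our aim is to give a
simpler proof of their two theorems. The first one is the case $p\geq2$ of the
following statement.

\begin{theorem}[$\Sa$ scattering]\label{thm:main}
Let $\alpha\in\R\setminus\mathbb Z$ and $p\geq\sqrt2$. For every $u_0\in\Sa$,
problem \eqref{eq:NLS} has exactly one solution $u\in C(\R;\Sa)$, and this
solution scatters in $\Sa$.
\end{theorem}

Their second theorem concerns all short-range mass-subcritical powers.

\begin{theorem}[$\Ha$ scattering]\label{thm:main2}
Let $\alpha\in\R\setminus\mathbb Z$ and $1<p<2$. For every $u_0\in\Sa$,
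problem \eqref{eq:NLS} has exactly one solution $u\in C(\R;\Sa)$, and this
solution scatters in $\Ha$.
\end{theorem}

\begin{remark}[The range of powers]
The case $\sqrt2\leq p<2$ of Theorem~\ref{thm:main} is left open in
\cite[Remark~1.6]{FGLV}. Here it takes a few additional lines
(Section~\ref{sec:Strauss}). We prove nothing about convergence in $\Sa$ when
$1<p<\sqrt2$.
\end{remark}

\begin{remark}[Comparison with the original proof]
The usual proof in the free case puts the gradient of the solution in a
Strichartz space. As explained in \cite{FGLV}, this is problematic here,
because $\Da U(t)f$ can be singular at the origin. That paper therefore passes,
by a lens transformation, to a magnetic harmonic oscillator with a
time-dependent coupling. It truncates the nonlinearity, justifies the truncated
energy identity by regularization, and obtains a weakly continuous solution by
compactness. It then recovers the energy identity and strong continuity by
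repeating the construction backward in time. None of these steps occurs below.
Apart from textbook analysis, we quote only the Hardy inequality
\eqref{eq:Hardy} and the dispersive estimate \eqref{eq:disp}, both of which
are also quoted in \cite{FGLV}.
\end{remark}

The idea is to leave all derivatives in $L^2$ and to put the undifferentiated
solution in $L^\infty$. The interaction representation $v(t)=U(-t)u(t)$
satisfies
\begin{equation*}
 \|v'(t)\|_{\Sa}\leq C\|u(t)\|_\infty^p\|v(t)\|_{\Sa},
\end{equation*}
so the relevant linear quantity is
\begin{equation}\label{eq:kappa}
 \kappa(I)=\sup\bigl\{\|U(t)f\|_{L^p_t(I;L^\infty_x)}:\|f\|_{\Sa}\leq1\bigr\}.
\end{equation}
A contraction produces a solution with $v'\in L^1(I;\Sa)$ whenever
$\kappa(I)\|v(t_0)\|_{\Sa}$ is small. For short intervals this is local
existence. For $I=[T,\infty)$ it is scattering, and the pseudoconformal law
provides a suitable $T$.

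Several ingredients are borrowed. Solving a two-dimensional NLS in
$L^\infty_tH^1_x\cap L^p_tL^\infty_x$ is the method of Burq, G\'erard and
Tzvetkov on compact surfaces \cite{BGT}. The Phragm\'en--Lindel\"of principle
is a familiar tool for heat kernels at complex times \cite{CS}, and the
logarithmic splitting in Proposition~\ref{prop:kappa} is modeled on \cite{BG}.
We derive the conservation laws without approximation, following Ozawa
\cite{O}, with the help of the chain rule argument for convex functionals in
\cite{B}. The uniqueness proof is classical and is essentially the one used in
\cite{FGLV}. For $p<2$ we select one good time from the integrated
pseudoconformal law, as is done for the free equation in \cite{BFGO}; compare
\cite{CW}. Finally, the proof of Theorem~\ref{thm:main2} is a condensed form
of arguments in \cite{TY,BGTV,FGLV}.

Section~\ref{sec:prelim} contains the linear theory, including the bounds for
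$\kappa(I)$. Theorems~\ref{thm:main} and~\ref{thm:main2} are proved in
Sections~\ref{sec:proof} and~\ref{sec:proof2}, respectively.

\section{Functional setting and linear estimates}\label{sec:prelim}

The $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in its first argument.
Constants may depend on $\alpha$ and $p$.

\subsection{The energy space}

The Hardy inequality of Laptev and Weidl \cite{LW} reads
\begin{equation}\label{eq:Hardy}
 \operatorname{dist}(\alpha,\mathbb Z)\,\bigl\|f/|x|\bigr\|_2\leq\|\Da f\|_2,
 \qquad f\in C_c^\infty(\Omega).
\end{equation}
Since $|A_\alpha|=|\alpha|/|x|$, it makes $\|f\|_{\Ha}$ equivalent to
$\|f\|_{H^1}+\|f/|x|\|_2$. Cutting off near zero and infinity and mollifying,
one obtains
\begin{equation}\label{eq:domain}
 \Ha=\{f\in H^1(\R^2):f/|x|\in L^2\}.
\end{equation}
In particular $\Ha\hookrightarrow L^r$ for $2\leq r<\infty$, the map
$N:\Ha\to L^2$ is continuous, and bounded Lipschitz functions are multipliers
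of $\Ha$. By the spectral theorem, $U(t)$ is a strongly continuous group on
$\Ha$ which preserves $\|f\|_2$ and $\|\Da f\|_2=\|\Pa^{1/2}f\|_2$.

Let $H^{-1}_\alpha$ be the antidual of $\Ha$. It is a space of distributions
on $\Omega$, and $\Pa$ extends to the bounded map
$\Da^2:\Ha\to H^{-1}_\alpha$. The next lemma applies in particular to
solutions of \eqref{eq:Duhamel} and to linear solutions.

\begin{lemma}\label{lem:weight}
Let $a,b\in C(I;\R)$, and let $w\in C(I;\Ha)$ satisfy
\begin{equation*}
 i\partial_tw=a(t)\Da^2w+b(t)N(w)
\end{equation*}
as a distribution in the interior of $I\times\Omega$. Then
$w\in C^1(I;H^{-1}_\alpha)$, the norm $\|w(t)\|_2$ is constant, and the weights
$m_R(x)=\min\{|x|,R\}$ satisfy
\begin{equation}\label{eq:weight}
 \bigl|\|m_Rw(t)\|_2-\|m_Rw(s)\|_2\bigr|
 \leq2\int_s^t|a(\tau)|\,\|\Da w(\tau)\|_2\,d\tau,\qquad s\leq t.
\end{equation}
If $b=0$, then $\|\Da w(t)\|_2$ is constant as well.
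\end{lemma}

\begin{proof}
The right-hand side of the equation belongs to $C(I;H^{-1}_\alpha)$, so the
first claim follows from the density of $C_c^\infty(\Omega)$ in $\Ha$. For
$m=1$ or $m=m_R$ we have $\Da(m^2w)=m^2\Da w-2imw\nabla m$, whence
\begin{equation*}
 \frac d{dt}\|mw\|_2^2=2\re\langle\partial_tw,m^2w\rangle
 =4a\re\langle\Da w,mw\nabla m\rangle.
\end{equation*}
This gives the conservation of $\|w\|_2$ and, as $|\nabla m_R|\leq1$, also
\eqref{eq:weight}. If $b=0$, then $w(t)-U(\int_s^ta)w(s)$ solves the same
linear equation and vanishes at $t=s$. Its $L^2$ norm is therefore always
zero, and the last claim follows.
\end{proof}

\subsection{The linear flow in $\Sa$}

Define
\begin{equation*}
 J_t=x-2t\Da,\qquad W_tf(y)=2t\,e^{-it|y|^2}f(2ty)\quad(t\neq0).
\end{equation*}
The operator $W_t$ is unitary on $L^2$. By \eqref{eq:domain}, it is also
bounded on $\Sa$, and strongly continuous there in $t\neq0$. Since
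$A_\alpha(y)=2tA_\alpha(2ty)$,
\begin{equation}\label{eq:DW}
 \Da W_t=-W_tJ_t.
\end{equation}
Since $x\cdot A_\alpha=0$, we have
$J_t^2=|x|^2+4it(x\cdot\nabla+1)+4t^2\Da^2$, while
\begin{equation*}
 i\partial_t(W_tu)
 =W_t\Bigl(i\partial_t+\frac{|x|^2}{4t^2}+\frac it(x\cdot\nabla+1)\Bigr)u.
\end{equation*}
Subtracting, we find the pseudoconformal identity (compare \cite{DO})
\begin{equation}\label{eq:conj}
 \bigl(i\partial_t-(2t)^{-2}\Da^2\bigr)W_tu=W_t(i\partial_t-\Da^2)u.
\end{equation}
It holds for every distribution $u$ on $\{t\neq0\}\times\Omega$, where all the
coefficients are smooth.

\begin{lemma}\label{lem:J}
The group $U(t)$ is strongly continuous on $\Sa$, and
\begin{equation}\label{eq:J}
 \|J_tU(t)f\|_2=\|xf\|_2,\qquad f\in\Sa,\quad t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $u(t)=U(t)f$. Letting $R\to\infty$ in \eqref{eq:weight}, we see that
$\|xu(t)\|_2$ is finite and Lipschitz in $t$, with constant $2\|\Da f\|_2$.
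Thus $xu(t)$ is weakly continuous in $L^2$ and has a continuous norm, so
$u\in C(\R;\Sa)$. By \eqref{eq:conj}, Lemma~\ref{lem:weight} applies to $W_tu$
with $a=(2t)^{-2}$ and $b=0$. Hence $\|J_tu\|_2=\|\Da W_tu\|_2$ is constant on
each of the half-lines $\pm t>0$. Its limit as $t\to0$ is $\|xf\|_2$.
\end{proof}

Consequently, for $f\in\Sa$,
\begin{equation}\label{eq:tnorm}
 \|f\|_{(t)}^2:=\|U(-t)f\|_{\Sa}^2=\|f\|_2^2+\|\Da f\|_2^2+\|J_tf\|_2^2.
\end{equation}
Only such identities between norms will be used. We never commute $\Da$ or
$J_t$ with the group.

\subsection{Linear estimates in $L^p_tL^\infty_x$}

We start from the dispersive estimate \cite[Theorem~1.9]{FFFP}:
\begin{equation}\label{eq:disp}
 \|U(t)f\|_\infty\leq C|t|^{-1}\|f\|_1,\qquad t\neq0,\quad f\in L^1\cap L^2.
\end{equation}

\begin{lemma}\label{lem:Linfty}
For $p>1$, every bounded interval $I$ and every $f\in\Ha$,
\begin{equation}\label{eq:Linfty}
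 \int_I\|U(t)f\|_\infty^p\,dt\leq C|I|^{1/2}\|f\|_2\|f\|_{\Ha}^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g,h\in L^1\cap L^2$. The function $z\langle e^{-z\Pa}g,h\rangle$ is
holomorphic for $\re z>0$, and it is continuous and $O(|z|)$ for $\re z\geq0$.
On the imaginary axis it is bounded by $C\|g\|_1\|h\|_1$, by \eqref{eq:disp}.
The Phragm\'en--Lindel\"of principle extends this bound to the half-plane, so
that $\|e^{-z\Pa}\|_{L^1\to L^\infty}\leq C/|z|$. Put $\sigma=1-1/p\in(0,1)$.
From
\begin{equation*}
 (1+\Pa)^{-\sigma}U(t)
 =\frac1{\Gamma(\sigma)}\int_0^\infty\tau^{\sigma-1}e^{-\tau}
   e^{-(\tau+it)\Pa}\,d\tau
\end{equation*}
we get
\begin{equation*}
 \|(1+\Pa)^{-\sigma}U(t)\|_{L^1\to L^\infty}
 \leq C\int_0^\infty\frac{\tau^{\sigma-1}}{\tau+|t|}\,d\tau\leq C|t|^{-1/p}.
\end{equation*}
We now run the $TT^*$ argument with $q=p+1$. Since $2<q<2p$, the kernel
$|t|^{-1/p}$ is locally in $L^{q/2}$. For $\phi\in C_c(I\times\R^2)$, Young's
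inequality gives
\begin{align*}
 \Bigl\|\int_I(1+\Pa)^{-\sigma/2}U(-t)\phi(t)\,dt\Bigr\|_2^2
 &\leq C\int_I\int_I\frac{\|\phi(t)\|_1\|\phi(s)\|_1}{|t-s|^{1/p}}\,ds\,dt\\
 &\leq C|I|^{2/q-1/p}\|\phi\|_{L^{q'}(I;L^1)}^2.
\end{align*}
By H\"older's inequality in time and duality,
\begin{equation*}
 \|U(t)f\|_{L^p(I;L^\infty)}
 \leq|I|^{1/p-1/q}\|U(t)f\|_{L^q(I;L^\infty)}
 \leq C|I|^{1/(2p)}\|(1+\Pa)^{\sigma/2}f\|_2.
\end{equation*}
The last norm is at most $\|f\|_2^{1/p}\|f\|_{\Ha}^{1-1/p}$ by the spectral
theorem.
\end{proof}

\begin{proposition}\label{prop:kappa}
Let $p>1$. For bounded intervals $I$ and for $T\geq2$, the constant
\eqref{eq:kappa} satisfies
\begin{equation}\label{eq:kappa-bounds}
 \kappa(I)\leq C|I|^{1/(2p)},\qquad
 \kappa([T,\infty))\leq CT^{1/p-1}(\log T)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{eq:Linfty}. For the second, let
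$\|f\|_{\Sa}\leq1$. Take a Lipschitz cutoff $0\leq\chi\leq1$ with
$|\nabla\chi|\leq1$, equal to $1$ for $|x|\leq T^p$ and to $0$ for
$|x|\geq2T^p$. Then
\begin{equation*}
 \|\chi f\|_1^2\leq\int_{|x|\leq2T^p}\frac{dx}{1+|x|^2}\leq C\log T,\qquad
 \|(1-\chi)f\|_2\leq T^{-p},\qquad\|(1-\chi)f\|_{\Ha}\leq C.
\end{equation*}
Applying \eqref{eq:disp} to $\chi f$ and \eqref{eq:Linfty} to $(1-\chi)f$, we
obtain
\begin{equation*}
 \int_T^{2T}\|U(t)f\|_\infty^p\,dt
 \leq CT^{1-p}(\log T)^{p/2}+CT^{1/2-p}\leq CT^{1-p}(\log T)^{p/2}.
\end{equation*}
Now replace $T$ by $2^jT$ and sum over $j\geq0$, using $p>1$ and
$\log(2^jT)\leq(1+j)\log T$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first three subsections are valid for every $p>1$. If $u$ solves
\eqref{eq:NLS}, then $\overline{u(-t)}$ solves the equation with flux
$-\alpha$. It is therefore enough, here and in Section~\ref{sec:proof2}, to
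prove scattering as $t\to+\infty$.

\subsection{Uniqueness}

Let $u$ and $\tilde u$ be solutions on a compact interval which agree at
$t_0$. Both are bounded in $L^{2p}$, so H\"older's inequality gives
$\|N(u)-N(\tilde u)\|_{4/3}\leq K\|u-\tilde u\|_4$ with $K$ independent of
time. Interpolation between \eqref{eq:disp} and unitarity gives
$\|U(t)\|_{L^{4/3}\to L^4}\leq C|t|^{-1/2}$. Hence, by \eqref{eq:Duhamel},
\begin{equation*}
 \sup_{|t-t_0|\leq\delta}\|u(t)-\tilde u(t)\|_4
 \leq CK\delta^{1/2}\sup_{|t-t_0|\leq\delta}\|u(t)-\tilde u(t)\|_4.
\end{equation*}
The supremum is finite, so it vanishes if $CK\delta^{1/2}<1$. Finitely many
such steps cover the interval.

\subsection{Existence: contraction argument}

We claim that $N$ maps $\Sa\cap L^\infty$ into $\Sa$ and that, uniformly in
$t\in\R$,
\begin{equation}\label{eq:nonlinear}
 \|N(f)-N(g)\|_{(t)}
 \leq C\bigl(\|f\|_\infty+\|g\|_\infty\bigr)^{p-1}
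 \bigl(\|f\|_\infty\|f-g\|_{(t)}+\|f-g\|_\infty\|g\|_{(t)}\bigr).
\end{equation}
The first assertion follows from \eqref{eq:domain} and the chain rule in
$H^1$. For the second, let $N'(z)$ be the real differential of $N$. It is
homogeneous of degree $p>1$ and smooth away from zero, so
\begin{equation*}
 |N'(z)|\leq C|z|^p,\qquad
 |N'(z)-N'(\zeta)|\leq C(|z|+|\zeta|)^{p-1}|z-\zeta|.
\end{equation*}
Moreover $N'(z)(iz)=iN(z)$, because $N(e^{i\theta}z)=e^{i\theta}N(z)$. Hence
$LN(f)=N'(f)Lf$ for every operator $L=c\,\partial_j+i\beta(x)$ with $c$ and
$\beta$ real, and
\begin{equation*}
 L\bigl(N(f)-N(g)\bigr)=N'(f)L(f-g)+\bigl(N'(f)-N'(g)\bigr)Lg.
\end{equation*}
Multiplication by $i$ and the components of $i\Da$ and $iJ_t$ are operators of
this form. In view of \eqref{eq:tnorm}, this proves \eqref{eq:nonlinear}.

\begin{proposition}\label{prop:fixed}
There is $\varepsilon>0$ with the following property. Let $I$ be an interval,
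bounded or not, let $t_0\in I$, and let $\varphi\in\Sa$ satisfy
$\kappa(I)\|\varphi\|_{\Sa}\leq\varepsilon$. Then there is a solution
$u(t)=U(t)v(t)$ on $I$ such that $u\in L^p(I;L^\infty)$ and
\begin{equation*}
 v(t)=\varphi+\int_{t_0}^tv'(s)\,ds,\qquad v'=-iU(-t)N(u)\in L^1(I;\Sa).
\end{equation*}
\end{proposition}

\begin{proof}
We take $v'$ as the unknown. Write $M=\|\varphi\|_{\Sa}$ and
$\kappa=\kappa(I)$, and let $B$ be the closed ball of radius $M$ about zero in
$L^1(I;\Sa)$. For $g\in B$, put
\begin{equation*}
 u_g(t)=U(t)\Bigl(\varphi+\int_{t_0}^tg(s)\,ds\Bigr),\qquad
 \Phi(g)(t)=-iU(-t)N(u_g(t)).
\end{equation*}
Then $u_g\in C(I;\Sa)$ by Lemma~\ref{lem:J}, and
$\|u_g(t)\|_\infty\leq\|U(t)\varphi\|_\infty+\int_I\|U(t)g(s)\|_\infty\,ds$.
Let $g,h\in B$ and $d=\|g-h\|_{L^1(I;\Sa)}$. The definitions of
$\|\cdot\|_{(t)}$ and $\kappa$, together with Minkowski's inequality, give
\begin{align*}
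 \|u_g(t)\|_{(t)}&\leq2M,&\|u_g\|_{L^p(I;L^\infty)}&\leq2\kappa M,\\
 \|u_g(t)-u_h(t)\|_{(t)}&\leq d,&\|u_g-u_h\|_{L^p(I;L^\infty)}&\leq\kappa d.
\end{align*}
The function $\Phi(g)$ is continuous in $L^2$ and lies in the separable space
$\Sa$ for almost every $t$, so it is measurable in $\Sa$ by Pettis' theorem.
By \eqref{eq:nonlinear} and H\"older's inequality in time,
\begin{equation*}
 \|\Phi(g)\|_{L^1(I;\Sa)}\leq C(\kappa M)^pM,\qquad
 \|\Phi(g)-\Phi(h)\|_{L^1(I;\Sa)}\leq C(\kappa M)^pd.
\end{equation*}
If $C\varepsilon^p\leq1/2$, then $\Phi$ is a contraction of $B$. For its fixed
point $g$, the function $u_g$ satisfies \eqref{eq:Duhamel}.
\end{proof}

By the first bound in \eqref{eq:kappa-bounds}, the proposition applies on an
interval around $t_0$ whose length depends only on an upper bound for
$\|v(t_0)\|_{\Sa}$. Together with uniqueness, this gives a maximal solution
$u(t)=U(t)v(t)$ of \eqref{eq:NLS}. Locally in time it has the regularity stated
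in Proposition~\ref{prop:fixed}, and it is global provided $\|v(t)\|_{\Sa}$
stays bounded on bounded time intervals.

\subsection{Conservation laws and global existence}\label{sec:global}

For the maximal solution, set
\begin{equation*}
 V(t)=\frac2{p+2}\|u(t)\|_{p+2}^{p+2},\qquad Q(t)=\|xv(t)\|_2^2+4t^2V(t).
\end{equation*}

\begin{lemma}\label{lem:laws}
The quantities $\|v\|_2$ and $E=\|\Da v\|_2^2+V$ are constant. The function $Q$
is locally absolutely continuous, and
\begin{equation}\label{eq:pc}
 Q'(t)=4(2-p)\,tV(t).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:weight} shows that $\|v\|_2=\|u\|_2$ is constant and that $u$ is
$C^1$ in $H^{-1}_\alpha$. For almost every $t$ we have
$u(t)\in\Sa\cap L^\infty$. At such times $\rho=|u|^p$ belongs to
$H^1\cap L^\infty$, and
\begin{equation}\label{eq:product}
 \Da N(u)=\rho\Da u-iu\nabla\rho,\qquad
 J_tN(u)=\rho J_tu+2it\,u\nabla\rho.
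\end{equation}
The convexity of $z\mapsto|z|^{p+2}$ gives
\begin{equation*}
 V(t+h)-V(t)\geq2\re\langle u(t+h)-u(t),N(u(t))\rangle.
\end{equation*}
Divide by $h$, and let $h\downarrow0$ and $h\uparrow0$. In both cases the
left-hand side tends to $V'$ as a distribution. The right-hand side tends to
$2\re\langle\partial_tu,N(u)\rangle$ in $L^1_{\rm loc}$, because
$N(u)=iU(t)v'$ is locally integrable in $\Ha$. The two resulting inequalities
are opposite. Hence $V$ is locally absolutely continuous and, by the equation
and \eqref{eq:product},
\begin{equation*}
 V'=2\re\langle-i\Da u,\Da N(u)\rangle=2\re\langle u\nabla\rho,\Da u\rangle.
\end{equation*}
Next, $v$ is locally absolutely continuous in $\Sa$, with $U(t)v'=-iN(u)$.
Polarizing the identities $\|\Da U(t)f\|_2=\|\Da f\|_2$ and \eqref{eq:J}, and
using \eqref{eq:product} again, we find
\begin{align*}
 \frac d{dt}\|\Da v\|_2^2&=2\re\langle-i\Da N(u),\Da u\rangle=-V',\\
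 \frac d{dt}\|xv\|_2^2&=2\re\langle-iJ_tN(u),J_tu\rangle
  =4t\re\langle u\nabla\rho,xu-2t\Da u\rangle=-4ptV-4t^2V'.
\end{align*}
In the last step we used $x|u|^{p+2}\in W^{1,1}$ to integrate by parts:
\begin{equation*}
 \int|u|^2x\cdot\nabla\rho\,dx
 =\frac p{p+2}\int x\cdot\nabla|u|^{p+2}\,dx=-pV.
\end{equation*}
The two derivatives give $E'=0$ and \eqref{eq:pc}.
\end{proof}

The lemma bounds $v$ in $\Ha$ uniformly in time. Since $0\leq V\leq E$, it also
gives $\|xv(t)\|_2^2\leq Q(0)+2|2-p|Et^2$. Thus the solution is global for
every $p>1$.

\subsection{Scattering: case $p\geq2$}

By the second bound in \eqref{eq:kappa-bounds}, there is $c>0$ such that
Proposition~\ref{prop:fixed} applies with $I=[T,\infty)$, $t_0=T$ and
$\varphi=v(T)$, provided
\begin{equation}\label{eq:criterion}
 T\geq2\qquad\text{and}\qquad\|v(T)\|_{\Sa}^2\leq c\,\frac{T^{2-2/p}}{\log T}.
\end{equation}
By uniqueness, the solution it produces is $u$. So if \eqref{eq:criterion}
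holds for a single $T$, then $v'\in L^1([T,\infty);\Sa)$, and $v(t)$ converges
in $\Sa$ as $t\to+\infty$.

When $p\geq2$, \eqref{eq:pc} gives $Q(t)\leq Q(0)$ for $t\geq0$. Hence $v$ is
bounded in $\Sa$ on $[0,\infty)$, and \eqref{eq:criterion} holds for all large
$T$. This proves Theorem~\ref{thm:main} for $p\geq2$.

\subsection{Scattering: case $\sqrt2\leq p<2$}\label{sec:Strauss}

For every $1<p<2$, \eqref{eq:pc} can be written as
$(t^{p-2}Q)'=-(2-p)t^{p-3}\|xv\|_2^2$, that is,
\begin{equation}\label{eq:pc-int}
 t^{p-2}Q(t)+(2-p)\int_1^t\tau^{p-3}\|xv(\tau)\|_2^2\,d\tau=Q(1),
 \qquad t\geq1.
\end{equation}
As $v$ is bounded in $\Ha$, the function $t^{p-3}\|v(t)\|_{\Sa}^2$ is
integrable on $[2,\infty)$. If $p\geq\sqrt2$ and \eqref{eq:criterion} failed
for every $T\geq2$, we would have
\begin{equation*}
 t^{p-3}\|v(t)\|_{\Sa}^2\geq c\,\frac{t^{p-2/p}}{t\log t}\geq\frac c{t\log t},
 \qquad t\geq2,
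\end{equation*}
which is not integrable. So \eqref{eq:criterion} holds for some $T$, and
Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem \ref{thm:main2}}\label{sec:proof2}

Let $1<p<2$. The unique global solution $u(t)=U(t)v(t)$ was obtained in
Section~\ref{sec:global}. From now on constants may depend on $u_0$. By
\eqref{eq:conj}, the function $w(t)=W_tu(t)$ solves
\begin{equation}\label{eq:w}
 i\partial_tw=(2t)^{-2}\Da^2w+(2t)^{-p}N(w),\qquad t\geq1,
\end{equation}
and Lemma~\ref{lem:weight} applies to it. From \eqref{eq:pc-int} we know that
$Q(t)\leq Q(1)t^{2-p}$. By \eqref{eq:DW} and \eqref{eq:J}, this means that
\begin{equation}\label{eq:w-bounds}
 \|\Da w(t)\|_2=\|xv(t)\|_2\leq Ct^{1-p/2},\qquad
 \|w(t)\|_{p+2}^{p+2}=(2t)^p\|u(t)\|_{p+2}^{p+2}\leq C.
\end{equation}

\subsection{Scattering in $L^2$}

Let $1\leq s\leq t$. We use $\|w(t)\|_2=\|w(s)\|_2$, pair \eqref{eq:w} with
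$w(s)$, and insert \eqref{eq:w-bounds}:
\begin{align*}
 \|w(t)-w(s)\|_2^2&=-2\re\langle w(t)-w(s),w(s)\rangle\\
 &\leq C\int_s^t\bigl(\tau^{-1-p/2}s^{1-p/2}+\tau^{-p}\bigr)\,d\tau
 \leq Cs^{1-p}.
\end{align*}
The function $\tilde w(\tau)=W_\tau U(\tau)v(s)$ solves \eqref{eq:w} without
the nonlinear term. It satisfies $\tilde w(s)=w(s)$ and
$\|\Da\tilde w(\tau)\|_2=\|xv(s)\|_2\leq C\tau^{1-p/2}$ for $\tau\geq s$. The
same computation therefore gives $\|\tilde w(t)-w(s)\|_2^2\leq Cs^{1-p}$. Since
$W_tU(t)$ is unitary,
\begin{equation*}
 \|v(t)-v(s)\|_2=\|w(t)-\tilde w(t)\|_2\leq Cs^{(1-p)/2}.
\end{equation*}
Thus $v(t)$ has a limit $u_+$ in $L^2$ as $t\to+\infty$.

\subsection{Scattering in $\Ha$}

Since $v$ is bounded in $\Ha$, we have $u_+\in\Ha$ and
$v(t)\rightharpoonup u_+$ weakly in $\Ha$. The convergence will be strong once
we show that
\begin{equation}\label{eq:goal}
 \|\Da v(s)\|_2\leq\|\Da u_+\|_2+Cs^{-p/2},\qquad s\geq1.
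\end{equation}
We have $yW_t=W_t\frac x{2t}$ and $\frac x{2t}=\Da+\frac1{2t}J_t$. Hence, by
\eqref{eq:J},
\begin{equation}\label{eq:velocity}
 \bigl|\|yW_tU(t)f\|_2-\|\Da f\|_2\bigr|\leq\frac{\|xf\|_2}{2t},
 \qquad f\in\Sa,\quad t>0.
\end{equation}
Let $f\in\Sa$, $R>0$ and $t\geq s$. We apply first \eqref{eq:weight} and
\eqref{eq:w-bounds}, and then the bounds $m_R\leq R$, $m_R\leq|y|$ and
\eqref{eq:velocity}:
\begin{align*}
 \|m_Rw(s)\|_2&\leq\|m_RW_tU(t)v(t)\|_2+Cs^{-p/2}\\
 &\leq R\|v(t)-f\|_2+\|\Da f\|_2+\frac{\|xf\|_2}{2t}+Cs^{-p/2}.
\end{align*}
Let $t\to\infty$. Next let $f\to u_+$ in $\Ha$, which is possible because
$\Sa$ contains $C_c^\infty(\Omega)$. Finally let $R\to\infty$. The result is
\begin{equation*}
 \|yw(s)\|_2\leq\|\Da u_+\|_2+Cs^{-p/2}.
\end{equation*}
On the other hand, \eqref{eq:velocity} with $t=s$ and $f=v(s)$, combined with
\eqref{eq:w-bounds}, gives $\|\Da v(s)\|_2\leq\|yw(s)\|_2+Cs^{-p/2}$. This
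proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main2}.\qed

\end{document}
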